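# POWER GROWTH IN RECURSIVE PARTITION STRUCTURES: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the Gnedin–Yakubovich strong law for the block counts of a recursive partition structure. The times at which the colors appear form a random Dirichlet series, and a telescoping sum shows that its residue at the Malthusian exponent is a multiple of the intrinsic martingale limit. The strong law is read off from this residue, realization by realization.

*AMS subject classifications.* 60G09, 60C05, 60J80.
*Key words and phrases.* Paintbox, recursive splitting, random Dirichlet series, Wiener–Ikehara theorem.

**1. Introduction.** A *paintbox* is a countable family $P=(P_j)$ of random nonnegative frequencies with total one. Given $P$, balls $1,2,\ldots$ receive independent colors, color $j$ having probability $P_j$. Among the first $n$ balls, let $K_n$ count the colors that occur and $K_{nr}$ the colors that occur exactly $r$ times.

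Gnedin and Yakubovich [3] studied paintboxes obtained by repeated splitting. A unit mass breaks into *solids*, which become terms of $P$, and *crumbs*, which break again by the same rule. Their main result ([3], Theorem 5) is that, under supercritical branching and a Malthusian hypothesis, $K_n/n^\alpha$ and $K_{nr}/n^\alpha$ converge almost surely to explicit multiples of one random variable $M$. Here $\alpha$ is the Malthusian exponent and $M$ is the limit of the intrinsic martingale.

The proof in [3] rests on three substantial results. Nerman's strong law for general branching processes [10], applied twice, counts the solids above a given size. A theorem of Biggins identifies the resulting limit with $M$. Karlin's strong law for the infinite occupancy scheme [7] then passes from solids to balls. Nerman's theorem is itself proved by combining the renewal theorem, a martingale indexed by stopping lines, and strong laws along subsequences; see [5] for a later proof of this type for fragmentations.

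The proof below needs none of these results. In Poisson time, sampling just divides each solid by an independent gamma variable, so no occupancy theory is required. One moment estimate, taken generation by generation, continues the Dirichlet series of the rescaled solids past the line $\operatorname{Re}s=\alpha$, and $M$ appears in the residue by telescoping. The Wiener–Ikehara theorem, a deterministic statement, finishes the argument. We include its short classical proof, so that only textbook facts are taken for granted.

The ingredients have a history. Poissonization of the occupancy scheme goes back to Karlin [7]; see also [2]. The mean of the Dirichlet series of the solids is computed in [3], equation (5), and is used there to study $\mathbb E[K_n]$. Closest to our approach are Hambly and Lapidus [4], who studied the zeta functions of random self-similar strings and their meromorphic continuation, and Biggins [1], whose method of obtaining analytic martingale limits from moment bounds we use in Lemma 1. Centered sums over a branching population are also the main tool in [6], and the Wiener–Ikehara theorem is applied to deterministic splitting schemes in [8]. What we add is the direct pathwise derivation of the strong law from the series, with the sampling built into it.

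**2. The splitting and the Malthusian hypothesis.** Let $(\mathbf X,\mathbf Y)=((X_i),(Y_j))$ be a pair of random sequences in $[0,1]$ such that

$$
\sum_iX_i+\sum_jY_j=1,\qquad \mathbb E\Big[\sum_iX_i\Big]<1,\qquad \mathbb E[\#\{i:X_i>0\}]>1. \tag{1}
$$

Attach independent copies $(\mathbf X_w,\mathbf Y_w)$ to the finite words $w$ in the labels $i$, and write $|w|$ for the length of $w$. The sizes of crumbs and solids are

$$
\xi_\varnothing=1,\qquad \xi_{wi}=\xi_wX_{wi},\qquad \eta_{wj}=\xi_wY_{wj}.
$$

Pieces of size zero are omitted from all sums. Put

$$
\psi(s)=\mathbb E\Big[\sum_iX_i^s\Big],\qquad \varphi(s)=\mathbb E\Big[\sum_jY_j^s\Big],\qquad Z_k(s)=\sum_{|w|=k}\xi_w^s .
$$

By independence, for real $a$,

$$
\mathbb E[Z_k(a)]=\psi(a)^k. \tag{2}
$$

In particular the mass $Z_k(1)$ left in crumbs decreases to zero almost surely, so the solids form a paintbox $P$. The balls are colored from $P$ conditionally on the whole splitting process.

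The *Malthusian hypothesis* of [3] asks for $\alpha\in\,]0,1[$ (denoted there by $\alpha_*$) and $\varepsilon>0$ such that:

- $\psi$ is finite in the half-plane $\operatorname{Re}s>\alpha-\varepsilon$, and $\alpha$ is the only root of $\psi(s)=1$ there;
- $\varphi(\alpha-\varepsilon)<\infty$.

We assume this and (1) throughout. Both $\psi$ and $\varphi$ are then analytic in the half-plane. Since $\psi(1)<\psi(\alpha)$, some $X_i$ lies in $]0,1[$ with positive probability. Hence $\psi'(a)<0$ for real $a>\alpha-\varepsilon$, and $\psi(a)<1$ for $a>\alpha$.

The *intrinsic martingale* is $M_k=Z_k(\alpha)$. It is nonnegative, and $M$ denotes its almost sure limit.

**3. Sampling as a rescaling of solids.** Fix $r\ge1$. Let ball $n$ arrive at the $n$th epoch $\tau_n$ of an independent Poisson process of unit rate. Given the splitting process, the balls of the different colors arrive according to independent Poisson processes with rates $\eta_{wj}$. The $r$th ball of color $wj$ therefore arrives at time

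$$
T_{wj}=\gamma_{wj}/\eta_{wj},
$$

where the $\gamma_{wj}$ are independent gamma$(r,1)$ variables, independent of the splitting process. (Solids of size zero are given extra independent gamma variables.) If $F(t)$ is the number of the times $T_{wj}$ not exceeding $t$, then

$$
\sum_{m\ge r}K_{nm}=F(\tau_n). \tag{3}
$$

We study $F$ through the Dirichlet series $\zeta(s)=\sum_{w,j}T_{wj}^{-s}$. Set

$$
A_w(s)=\sum_iX_{wi}^s,\qquad B_w(s)=\sum_j(Y_{wj}/\gamma_{wj})^s,
$$

so that

$$
Z_{k+1}(s)=\sum_{|w|=k}\xi_w^sA_w(s),\qquad \zeta(s)=\sum_w\xi_w^sB_w(s).
$$

The pairs $(A_w,B_w)$ with $|w|=k$ are independent copies of one pair $(A,B)$, and are independent of $(\xi_w)_{|w|=k}$. For $\alpha-\varepsilon<\operatorname{Re}s<1$ their means are

$$
\mathbb E[A(s)]=\psi(s),\qquad b(s):=\mathbb E[B(s)]=\varphi(s)\frac{\Gamma(r-s)}{\Gamma(r)} .
$$

By (2), both $\zeta(a)$ and $Z(a):=\sum_{k\ge0}Z_k(a)$ have finite mean for $\alpha<a<1$. Taking rational $a\downarrow\alpha$, we see that almost surely the series $\zeta(s)$ and $Z(s)$ converge absolutely for all $s$ with $\operatorname{Re}s>\alpha$.

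**4. The pole of the Dirichlet series.** Choose $p\in\,]1,2]$ close to $1$, and then $a_0<\alpha<a_1$ close to $\alpha$, so that

$$
\alpha<pa<1\quad\text{and}\quad 1-p(1-a)>\alpha-\varepsilon\qquad\text{for all }a\in[a_0,a_1]. \tag{4}
$$

This forces $\alpha-\varepsilon<a_0<a_1<1$. Let $S$ be the strip $a_0<\operatorname{Re}s<a_1$.

LEMMA 1. *Let $U$ stand for either $A$ or $B$, and put*

$$
D_k(s)=\sum_{|w|=k}\xi_w^s\big(U_w(s)-\mathbb E[U(s)]\big).
$$

*There are constants $C<\infty$ and $q<1$ such that $\mathbb E|D_k(s)|\le Cq^k$ for all $k\ge0$ and $s\in S$. Almost surely, $\sum_kD_k$ converges locally uniformly in $S$ to an analytic function.*

PROOF. Let $s\in S$ and $a=\operatorname{Re}s$. The $X_i$ sum to at most one, and so do the $Y_j$. Jensen's inequality with these numbers as weights gives

$$
|A(s)|^p\le\Big(\sum_iX_i\,X_i^{a-1}\Big)^p\le\sum_iX_i^{1-p(1-a)},\qquad
|B(s)|^p\le\sum_jY_j^{1-p(1-a)}\gamma_j^{-pa}.
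$$

By (4), $\mathbb E|U(s)|^p$ is therefore bounded on $S$.

We now symmetrize; the result is a form of the von Bahr–Esseen inequality [11]. Let $(U'_w)$ be an independent copy of $(U_w)$ and let $(\sigma_w)$ be independent fair signs. With all sums taken over $|w|=k$,

$$
\begin{aligned}
\mathbb E|D_k(s)|&\le\mathbb E\Big|\sum\xi_w^s\big(U_w(s)-U'_w(s)\big)\Big|
\le2\,\mathbb E\Big|\sum\sigma_w\xi_w^sU_w(s)\Big|\\
&\le2\,\mathbb E\Big[\Big(\sum|\xi_w^sU_w(s)|^2\Big)^{1/2}\Big]
\le2\Big(\mathbb E\sum|\xi_w^sU_w(s)|^p\Big)^{1/p}.
\end{aligned}
$$

The four steps use, in turn, conditional Jensen, the symmetry of $U_w-U'_w$, the orthogonality of the signs, and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$ followed by Jensen. By (2) the last expression equals $2(\psi(pa)^k\,\mathbb E|U(s)|^p)^{1/p}$. This proves the bound with $q=\psi(pa_0)^{1/p}<1$.

Each $D_k$ is almost surely analytic in $S$. Indeed, $Z_k(s)$ and $\sum_{|w|=k}\xi_w^sU_w(s)$ are sums of $s$th powers of positive numbers with finite means at $s=a_0$ and $s=a_1$, so they converge uniformly in $S$.

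For a closed disc $\Delta\subset S$, Fubini's theorem and the bound just proved show that $\sum_k\iint_\Delta|D_k|<\infty$ almost surely. By the mean value property, the supremum of $|D_k|$ on the concentric disc of half the radius is at most a constant times $\iint_\Delta|D_k|$. So $\sum_kD_k$ converges uniformly on the smaller disc. Countably many such open discs cover $S$. $\square$

LEMMA 2. *Almost surely, $\zeta(s)-c/(s-\alpha)$ extends continuously to $\operatorname{Re}s\ge\alpha$, where*

$$
c=\frac{b(\alpha)}{-\psi'(\alpha)}\,M .
$$

PROOF. By Lemma 1, the functions

$$
H(s)=1+\sum_{k\ge0}\big(Z_{k+1}(s)-\psi(s)Z_k(s)\big),\qquad
R(s)=\sum_{k\ge0}\sum_{|w|=k}\xi_w^s\big(B_w(s)-b(s)\big)
$$

are almost surely analytic in $S$. At $s=\alpha$ the first series telescopes:

$$
H(\alpha)=1+\sum_{k\ge0}(M_{k+1}-M_k)=M .
$$

For $\alpha<\operatorname{Re}s<a_1$, absolute convergence gives $H=(1-\psi)Z$ and $R=\zeta-bZ$. Hence

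$$
\zeta(s)=\frac{b(s)H(s)}{1-\psi(s)}+R(s). \tag{5}
$$

The only zero of $1-\psi$ in $S$ is the simple zero at $\alpha$. Thus the right-hand side of (5) is analytic in $S$ apart from at most a simple pole at $\alpha$, with residue $c$. $\square$

**5. The strong law.** The next lemma is the Wiener–Ikehara theorem, with its standard proof by the Fejér kernel; see [9], Chapter III. No randomness is involved.

LEMMA 3. *Let $\alpha>0$ and $c\ge0$. Let $(T_j)$ be positive numbers such that $\zeta(s)=\sum_jT_j^{-s}$ converges absolutely for $\operatorname{Re}s>\alpha$, and suppose that $\zeta(s)-c/(s-\alpha)$ extends continuously to $\operatorname{Re}s\ge\alpha$. Then $F(t)=\#\{j:T_j\le t\}$ satisfies $t^{-\alpha}F(t)\to c/\alpha$ as $t\to\infty$.*

PROOF. Put $L=c/\alpha$ and $f(u)=e^{-\alpha u}F(e^u)$. This function is locally bounded and vanishes near $-\infty$. For $\operatorname{Re}s>\alpha$,

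$$
g(s):=\int_{\mathbb R}\big(f(u)-L\,1(u>0)\big)e^{-(s-\alpha)u}\,du=\frac1s\Big(\zeta(s)-\frac c{s-\alpha}-L\Big),
$$

so $g$ extends continuously to $\operatorname{Re}s\ge\alpha$. For $\lambda>0$ consider the probability density

$$
\kappa(u)=\frac{1-\cos\lambda u}{\pi\lambda u^2}=\frac1{2\pi}\int_{-\lambda}^{\lambda}\Big(1-\frac{|y|}\lambda\Big)e^{iyu}\,dy .
$$

By Fubini's theorem, for $\delta>0$,

$$
\int_{\mathbb R}\kappa(v-u)\big(f(u)-L\,1(u>0)\big)e^{-\delta u}\,du
=\frac1{2\pi}\int_{-\lambda}^{\lambda}\Big(1-\frac{|y|}\lambda\Big)e^{iyv}g(\alpha+\delta+iy)\,dy .
$$

Let $\delta\downarrow0$, using monotone convergence for the term with $f$ on $u>0$ and dominated convergence elsewhere. Then let $v\to\infty$. The Riemann–Lebesgue lemma yields $(\kappa*f)(v)\to L$.

For $h>0$ put $\theta=\int_{-h}^h\kappa(u)\,du$, and note that $\theta\to1$ as $\lambda\to\infty$. Since $e^{\alpha u}f(u)$ is nondecreasing,

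$$
\theta e^{-2\alpha h}f(v)\le(\kappa*f)(v+h),\qquad
(\kappa*f)(v-h)\le e^{2\alpha h}f(v)+(1-\theta)\sup f .
$$

Let $v\to\infty$, then $\lambda\to\infty$, then $h\downarrow0$. The first inequality gives $\limsup_{v\to\infty} f(v)\le L$, so $f$ is bounded. The second then gives $\liminf_{v\to\infty} f(v)\ge L$. $\square$

We can now prove Theorem 5 of [3].

THEOREM 4. *Assume* (1) *and the Malthusian hypothesis. Then almost surely, as $n\to\infty$,*

$$
\frac{K_n}{n^\alpha}\to\frac{\varphi(\alpha)\Gamma(-\alpha)}{\psi'(\alpha)}\,M,\qquad
\frac{K_{nr}}{n^\alpha}\to\frac{\varphi(\alpha)\Gamma(r-\alpha)}{-\psi'(\alpha)\,r!}\,M\quad(r=1,2,\ldots).
$$

PROOF. By Lemma 2, almost every realization of $(T_{wj})$ satisfies the assumptions of Lemma 3. Since $\tau_n/n\to1$ almost surely, (3) gives

$$
n^{-\alpha}\sum_{m\ge r}K_{nm}\to\frac{\Gamma(r-\alpha)}{\Gamma(r)}\cdot\frac{\varphi(\alpha)}{-\alpha\psi'(\alpha)}\,M\qquad\text{a.s.}
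$$

for every $r\ge1$. The case $r=1$ is the first claim, because $\Gamma(1-\alpha)=-\alpha\Gamma(-\alpha)$. The second claim follows by subtracting the case $r+1$ from the case $r$, because

$$
\frac{\Gamma(r-\alpha)}{\Gamma(r)}-\frac{\Gamma(r+1-\alpha)}{\Gamma(r+1)}=\frac{\alpha\,\Gamma(r-\alpha)}{r!}.\qquad\square
$$

**6. Two complements.** The limits in Theorem 4 are nondegenerate. Lemma 1 at $s=\alpha$ gives $\sum_k\mathbb E|M_{k+1}-M_k|<\infty$, so $M_k\to M$ in $L^1$ and $\mathbb E[M]=1$. Decomposing at the first split and passing to the limit in $L^1$, we get $M=\sum_iX_i^\alpha M^{(i)}$, where the $M^{(i)}$ are independent copies of $M$, independent of $\mathbf X$.

It follows by the usual argument that $M>0$ almost surely on the event that crumbs survive forever. Indeed, with $J=\#\{i:X_i>0\}$, both $\mathbb P[M=0]$ and the extinction probability, which cannot exceed it, are fixed points of $x\mapsto\mathbb E[x^J]$ in $[0,1[$. By convexity and (1) there is only one such point. So on survival the limits are asymptotic equivalences, as they are written in [3]. On extinction they are zero.

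Finally, Sections 3 and 4 remain valid with every $\gamma_{wj}$ replaced by $1$ and $b$ replaced by $\varphi$, once (3) is omitted. Lemma 3 then counts the solids themselves and recovers [3], Corollary 4:

$$
x^\alpha\,\#\{j:P_j\ge x\}\to\frac{\varphi(\alpha)}{-\alpha\psi'(\alpha)}\,M\qquad\text{a.s. as }x\downarrow0 .
$$
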